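\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{conrem}[theorem]{Concluding Remarks}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Fn}{{\rm Fn}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\VV}{{\mathcal V}}

\title[Small structures rarely have$\ldots$]{Small structures rarely have
large relatively free automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Shelah \cite{Sh744} showed that no uncountable free group is the automorphism
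group of a countable structure, and Solecki \cite{So99} showed the same for
free abelian groups. Both statements hold for all Polish groups, by Dudley's
automatic continuity theorem \cite{Du61}; see also \cite{Sh771}. Later work
covers $\aleph_1$-free homomorphic images \cite{Kh05}, free products
\cite{Sl13}, graph products \cite{PS19} and homomorphisms into residually
finite groups \cite{CCK26}. As far as we know, none of it decides the question
for the free groups of a non-abelian variety of finite exponent, such as the
free Burnside groups. Our first theorem decides it for every variety.

\begin{theorem}
\label{Thm1}
Let $\VV$ be a variety of groups and $F$ an uncountable $\VV$-free group. The
following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is isomorphic to the automorphism group of a countable
structure;
\item[(b)] $F$ carries a Polish group topology;
\item[(c)] $\VV$ is abelian of finite exponent and $|F|=2^{\aleph_0}$.
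\end{enumerate}
Moreover, unless $\VV$ is nilpotent of finite exponent, $F$ is not the image
of a Polish group under any abstract homomorphism.
\end{theorem}

For uncountable structures, Shelah's theorem has an analogue at strong limit
cardinals of countable cofinality \cite{Sh744,Sh771}. In contrast, L\"ucke and
Shelah \cite{LS14} constructed, for every $\lambda=\lambda^{\aleph_0}$, a
structure of size $\lambda$ whose automorphism group is free of rank
$2^\lambda$. They asked whether the analogue can consistently hold at some
cardinal of uncountable cofinality. Earlier, Just, Shelah and Thomas
\cite[\S1]{JST99} had left open whether ZFC yields a structure of size
$\aleph_1$ whose automorphism group is free of rank $2^{\aleph_1}$. Our second
theorem answers the question of \cite{LS14} positively and that of
\cite{JST99} negatively.

\begin{theorem}
\label{Thm2}
Let $\kappa$ be inaccessible. There is a forcing extension in which
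$2^{\aleph_0}=2^{\aleph_1}=\aleph_2=\kappa$ and the following holds: if $\A$
is an infinite structure with $|\A|<2^{\aleph_0}$ and $\Aut(\A)$ is free or
free abelian, then $|\Aut(\A)|\le|\A|$.
\end{theorem}

The bound $|\A|<2^{\aleph_0}$ is optimal, by the construction just quoted. The
large cardinal is optimal too: by \cite[\S1]{LS14}, if no structure of size
$\aleph_1$ has a free automorphism group of larger size, then $\aleph_2$ is
inaccessible in $L$. So Shelah's theorem at $\aleph_1$ is equiconsistent with
an inaccessible cardinal.

Propositions \ref{dense}--\ref{nilp} give Theorem \ref{Thm1}. For Theorem
\ref{Thm2} we first show in ZFC that a free automorphism group of a structure
of size $<{\mathfrak d}$ has no non-trivial convergent sequence (Propositions
\ref{solve} and \ref{noseq}). We then force that every structure of size
$\aleph_1$ with more than $\aleph_1$ automorphisms has such a sequence
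(Propositions \ref{basic} and \ref{seq}).

\begin{notation}
\begin{enumerate}
\item The unit of a group is $e$. Commutators $[g,h]=g^{-1}h^{-1}gh$ are
left-normed, and $\gamma_i(F)$ is the $i$-th term of the lower central series.
\item A homomorphism \emph{kills} an element if it sends it to $e$.
\item $\Aut(\A)$ has the topology of pointwise convergence. Languages are
finitary and may have any size.
\item ${\mathfrak d}$ is the least size of a family in ${}^\omega\omega$ such
that every function is eventually dominated by a member of the family.
\item Smaller forcing conditions are stronger, and $\Fn(I,\omega)$ is the
poset of finite partial functions from $I$ to $\omega$.
\end{enumerate}
\end{notation}

The first proposition is a form of the approximation argument of
\cite{Du61,Sh771}.

\begin{proposition}
\label{dense}
Let $G$ be a Polish group and $\psi:G\to F$ a surjective homomorphism with
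dense kernel. For every group word $w(x,z,y)$ and all $a_n,c_n\in F$ there are
$b_n\in F$ with $b_n=w(a_n,c_n,b_{n+1})$ for all $n<\omega$.
\end{proposition}

\begin{proof}
Fix a complete compatible metric $\rho$ on $G$. We choose preimages
$\tilde a_k,\tilde c_k$ of $a_k,c_k$ by induction on $k$. Put $g^k_k=e$ and
$g^k_n=w(\tilde a_n,\tilde c_n,g^k_{n+1})$ for $n<k$. Once the earlier
preimages are fixed, $g^{k+1}_n$ (for $n\le k$) is a continuous function of
$(\tilde a_k,\tilde c_k)$ whose value at $(e,e)$ is $g^k_n$. Every fibre of
$\psi$ is dense, so we can arrange that $\rho(g^{k+1}_n,g^k_n)<2^{-k}$ for all
$n\le k$. The limits $g_n=\lim_k g^k_n$ then satisfy
$g_n=w(\tilde a_n,\tilde c_n,g_{n+1})$. Take $b_n=\psi(g_n)$.
\end{proof}

\begin{proposition}
\label{image}
If $\VV$ has infinite exponent or is not nilpotent, then no uncountable
$\VV$-free group is a homomorphic image of a Polish group.
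\end{proposition}

\begin{proof}
Suppose that a Polish group $G$ maps onto the $\VV$-free group with an
uncountable basis $X$. The image of a countable dense subset of $G$ lies in
$\langle S\rangle$ for some countable $S\subseteq X$. Composing with the
retraction that kills $S$, we get a homomorphism with dense kernel from $G$
onto $F=\langle X\setminus S\rangle$. Fix pairwise distinct
$a_n,c_n\in X\setminus S$ $(n<\omega)$.

\smallskip\noindent{\sc Case 1}:\quad $\VV$ has infinite exponent, so
$\ZZ\in\VV$. (This case also follows from \cite{Du61}.)

By Proposition \ref{dense} we can solve $b_n=a_nb_{n+1}^2$ in $F$. Write $b_0$
as a word in the basis and choose $m$ such that $a_m$ does not occur in it. Let
$\chi:F\to\ZZ$ send $a_m$ to $1$ and the rest of the basis to $0$. Then
$\chi(b_m)$ is odd, and $0=\chi(b_0)=2^m\chi(b_m)$, a contradiction.

\smallskip\noindent{\sc Case 2}:\quad $\VV$ is not nilpotent.

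This time solve $b_n=a_n[b_{n+1},c_n]$, and choose $m\ge1$ such that $a_m$ does
not occur in a word for $b_0$. Let $\sigma$ be the endomorphism of $F$ that
kills $a_0,\dots,a_{m-1},c_m$ and fixes the rest of the basis. Define $\tau$ in
the same way, but let it kill $a_m$ as well. Then $\sigma(b_m)=a_m$ and
$\tau(b_m)=e$. The first $m$ equations give
\[\sigma(b_0)=[a_m,c_{m-1},\dots,c_0],\qquad \tau(b_0)=e.\]
But $\sigma(b_0)=\tau(b_0)$ by the choice of $m$. A relation among basis
elements is a law of $\VV$, so $\VV$ is nilpotent, a contradiction.
\end{proof}

The remaining varieties need a different argument, since their free groups can
be images of Polish groups (see Remark (B) at the end).

\begin{proposition}
\label{nilp}
If $\VV$ is nilpotent of class $c\ge2$ and has finite exponent $r$, then no
uncountable $\VV$-free group carries a Polish group topology.
\end{proposition}

\begin{proof}
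Suppose that $F$, with uncountable basis $X$, does. Its centre $Z$ is closed,
hence Polish. Call a word $w(\bar x)$ \emph{central} if $[w(\bar x),y]=e$ is a
law of $\VV$, where $y$ is a new variable. Let $w[F]$ be the set of values of
$w$ in $F$.

\begin{enumerate}
\item[$(*)_1$] For some central word $u(x_1,\dots,x_k)$, countably many left
translates of $u[F]$ cover $Z$.
\end{enumerate}
[An element of $Z$, written as a word in the basis, commutes with a basis
element that does not occur in the word. That word is therefore central. So $Z$
is the union of the countably many analytic sets $w[F]$ with $w$ central, and
one of them is non-meagre in $Z$. Analytic sets have the Baire property, so by
Pettis' theorem $w[F]\,w[F]^{-1}$ is a neighbourhood of $e$ in $Z$ (see
\cite[21.6 and 9.9]{Ke95}). Take $u=w(\bar x)w(\bar x')^{-1}$ and use the
separability of $Z$.]

\smallskip
The translating elements lie in $\langle S\rangle$ for a countable
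$S\subseteq X$. Let $F_n$ be generated by distinct
$t_1,\dots,t_n\in X\setminus S$.

\begin{enumerate}
\item[$(*)_2$] $\gamma_c(F_n)\subseteq u[F_n]$.
\end{enumerate}
[If $g\in\gamma_c(F_n)$, then $g\in Z$, so $g=z\,u(\bar h)$ with
$z\in\langle S\rangle$ and $\bar h\in F^k$. Apply the retraction onto $F_n$
that kills the rest of $X$.]

\begin{enumerate}
\item[$(*)_3$] $|u[F_n]|\le|F_n/\gamma_c(F_n)|^k$.
\end{enumerate}
[Let $\varepsilon_i$ be the exponent sum of $x_i$ in $u$. Setting the other
variables equal to $e$ shows that $x^{\varepsilon_i}$ is a central word. For
$g\in\gamma_{c-1}(F_n)$ and $h\in F_n$ the commutator $[g,h]$ is central, so
$[g,h]^{\varepsilon_i}=[g,h^{\varepsilon_i}]=e$. Hence $z^{\varepsilon_i}=e$
for all $z\in\gamma_c(F_n)$. For $z_1,\dots,z_k\in\gamma_c(F_n)$ we get
$u(h_1z_1,\dots,h_kz_k)=u(\bar h)\prod_iz_i^{\varepsilon_i}=u(\bar h)$.]

\begin{enumerate}
\item[$(*)_4$] $|\gamma_c(F_n)|\ge2^{\binom nc}$ and
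$|F_n/\gamma_c(F_n)|\le r^{n+n^2+\dots+n^{c-1}}$.
\end{enumerate}
[For $I=\{i_1<\dots<i_c\}\subseteq\{1,\dots,n\}$ let
$g_I=[t_{i_1},\dots,t_{i_c}]$. It is not $e$, because $\VV$ has class $c$. The
retraction onto $\langle t_i:i\in I\rangle$ fixes $g_I$ and kills every $g_J$
with $J\ne I$. So distinct sets of $g_I$'s have distinct products. For the
second bound, $\gamma_i(F_n)/\gamma_{i+1}(F_n)$ is abelian of exponent dividing
$r$ and is generated by $n^i$ elements.]

\smallskip
Together these give $2^{\binom nc}\le r^{k(n+\dots+n^{c-1})}$ for all $n$,
which fails for large $n$.
\end{proof}

We turn to uncountable structures. The next proof rests on an observation of
\cite{Sh744}: a single long gap in the sequence of parameters freezes the
approximate solutions at a given point. We arrange such gaps for fewer than
${\mathfrak d}$ points at once.

\begin{proposition}
\label{solve}
Let $|\A|<{\mathfrak d}$, let $\langle d_j:j<\omega\rangle$ converge to $e$ in
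$\Aut(\A)$, and let $w_j(x,y)$ $(j<\omega)$ be group words. Then there are
$j_0<j_1<\cdots$ and $b_n\in\Aut(\A)$ such that
\[b_n=w_{j_n}(d_{j_n},b_{n+1})\qquad\mbox{for all }n<\omega.\]
\end{proposition}

\begin{proof}
Let $\Lambda(j)=\prod_{i\le j}\max\{1,{\rm length}(w_i)\}$. For $a\in\A$ let
$B(a,j)$ be the finite set of images of $a$ under products of at most
$\Lambda(j)$ factors from $\{d_0^{\pm1},\dots,d_j^{\pm1}\}$. Choose an
increasing $h_a\in{}^\omega\omega$ such that $d_i$ fixes $B(a,j)$ pointwise
whenever $i\ge h_a(j)$. As $|\A|<{\mathfrak d}$, there is an increasing
$g\in{}^\omega\omega$, with $g(t)>t$ for all $t$, that is not eventually
dominated by any $h_a\circ h_a$. Put $j_0=0$ and $j_{n+1}=g(j_n)$.

\begin{enumerate}
\item[$(*)_1$] For each $a$ there are infinitely many $m$ with
$j_{m+1}\ge h_a(j_m)$.
\end{enumerate}
[Otherwise, for large $n$ and $j_n\le t<j_{n+1}$, we would have
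$g(t)\le j_{n+2}\le h_a(h_a(j_n))\le h_a(h_a(t))$.]

\smallskip
Put $b^k_k=e$ and $b^k_n=w_{j_n}(d_{j_n},b^k_{n+1})$ for $n<k$.

\begin{enumerate}
\item[$(*)_2$] For all $n$ and $a$, the values $b^k_n(a)$ and
$(b^k_n)^{-1}(a)$ are constant for large $k$.
\end{enumerate}
[Take $m\ge n$ as in $(*)_1$ and let $k>m$. Substitution gives
$b^k_n=v(d_{j_n},\dots,d_{j_m},b^k_{m+1})$, where the word $v$ has length at
most $\Lambda(j_m)$ and does not depend on $k$. The automorphism $b^k_{m+1}$
lies in the group generated by the $d_i$ with $i\ge j_{m+1}$, so it fixes
$B(a,j_m)$ pointwise. Apply $v$ or $v^{-1}$ to $a$ one letter at a time. We
never leave $B(a,j_m)$, and the letters $(b^k_{m+1})^{\pm1}$ have no effect. So
the result does not depend on $k$.]

\smallskip
By $(*)_2$, the pointwise limit $b_n=\lim_kb^k_n$ exists and is a permutation,
hence an automorphism. The equations pass to the limit because the group
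operations are continuous.
\end{proof}

The length computation in the next proof is Dudley's \cite{Du61}.

\begin{proposition}
\label{noseq}
If $|\A|<{\mathfrak d}$ and $\Aut(\A)$ is free or free abelian, then no
sequence in $\Aut(\A)\setminus\{e\}$ converges to $e$.
\end{proposition}

\begin{proof}
Let $\ell$ be word length with respect to a basis. It is symmetric and
subadditive, and $\ell(g^k)\ge\max\{k,\ell(g)\}$ for $g\ne e$ and $k\ge1$.
Suppose $d_j\to e$. Apply Proposition \ref{solve} to $w_j=xy^{k(j)}$, where
$k(j)=1+j+\sum_{i\le j}\ell(d_i)$. Since $b_{n+1}^{k(j_n)}=d_{j_n}^{-1}b_n$,
induction on $n$ gives
\[\ell(b_{n+1})\le\ell\big(b_{n+1}^{k(j_n)}\big)\le\ell(b_0)+
\sum_{i\le n}\ell(d_{j_i}).\]
For $n\ge\ell(b_0)$ the right side is less than $k(j_n)$, so $b_{n+1}=e$. Hence
$d_{j_n}=e$ for all $n>\ell(b_0)$.
\end{proof}

From now on $\kappa$ is inaccessible. We collapse it to $\aleph_2$ with finite
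sets of countable models, a method due to Todor\v{c}evi\'c \cite{To84}. The
coherence relation below and the proof of properness are adapted from Mitchell
\cite{Mi09}, Krueger \cite{Kr17} and Neeman \cite{Ne14}. We add two features.
Each model carries a starting ordinal, which makes the forcing factor as a
product. Conditions are spread over the Cantor space, which makes the forcing
add convergent sequences of generic filters for its own tails.

\begin{definition}
\label{def}
Let $T=\{\beta\le\kappa:\cf(\beta)>\omega\}$.
\begin{enumerate}
\item A \emph{trace} is a set $M=N\cap V_\beta$, where $N\prec(V_\kappa,\in)$
is countable and $\beta\in T$. We write $\delta_M$ for the countable ordinal
$M\cap\omega_1$.
\item Traces $L,M$ \emph{cohere} if the following holds, and also holds with
$L$ and $M$ exchanged: if $\delta_L\le\delta_M$, then $L\cap M=L\cap V_\beta$
for some $\beta\in T$; and if $\delta_L<\delta_M$, then $L\cap M\in M$.
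\item A \emph{node} is a pair $(M,a)$, where $M$ is a trace and
$a\in M\cap\kappa$. Its \emph{domain} is $\dom(M,a)=M\cap[a,\kappa)$. Two nodes
\emph{agree} if their domains are disjoint or their traces cohere.
\item $\QQ_0$ consists of the finite sets of pairwise agreeing nodes, ordered
by reverse inclusion, and $\QQ=\QQ_0\times\Fn(\kappa,\omega)$.
\item For a compact space $K$ and a poset $\RR$, let $C(K,\RR)$ be the set of
locally constant maps $K\to\RR$, ordered pointwise. Put $\PP=C(2^\omega,\QQ)$.
\item Let $\alpha\in T\cap\kappa$. A node $(M,a)$ is \emph{lower} if
$M\subseteq V_\alpha$ and \emph{upper} if $a\ge\alpha$. The poset
$\QQ_{<\alpha}$ consists of the conditions of $\QQ$ with only lower nodes and
with second coordinate in $\Fn(\alpha,\omega)$. Likewise $\QQ_{\ge\alpha}$ uses
upper nodes and $\Fn(\kappa\setminus\alpha,\omega)$. Put
$\PP_{<\alpha}=C(2^\omega,\QQ_{<\alpha})$ and
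$\PP_{\ge\alpha}=C(2^\omega,\QQ_{\ge\alpha})$.
\end{enumerate}
All these posets are computed in the ground model $V$. In each of them, two
conditions are compatible exactly when their union, taken pointwise and
coordinatewise, is a condition.
\end{definition}

\begin{proposition}
\label{basic}
Let $G\subseteq\PP$ be generic over $V$.
\begin{enumerate}
\item For each $\alpha\in T\cap\kappa$ we have
$V[G]=V[G_{<\alpha}][G_{\ge\alpha}]$, where $G_{<\alpha}\times G_{\ge\alpha}$
is generic for $\PP_{<\alpha}\times\PP_{\ge\alpha}$. Also
$|\PP_{<\alpha}|<\kappa$.
\item $\omega_1$ is preserved, and
${\mathfrak d}=2^{\aleph_0}=2^{\aleph_1}=\aleph_2=\kappa$ in $V[G]$.
\item Each subset of $\omega_1$ in $V[G]$ belongs to some $V[G_{<\alpha}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L,M,N$ denote traces, and let $\beta\in T$. Every countable subset of
$V_\beta$ is an element of $V_\beta$. Traces are closed under the rank
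function, and $M\cap V_\beta$ is a trace with the same $\delta$ as $M$.

\begin{enumerate}
\item[$(*)_1$] If $L\in M$, then $L\subseteq M$, $\delta_L<\delta_M$ and
$L\cap V_\beta\in M$. In particular $L$ and $M$ cohere.
\end{enumerate}
[The first two assertions follow by elementarity, as $L$ is countable. If $L$
contains no ordinal $\ge\beta$, then $L\cap V_\beta=L$ by closure under rank.
Otherwise $L\cap V_\beta=L\cap V_\gamma$, where $\gamma$ is the least such
ordinal. This set is definable from $L,\gamma\in M$, and its rank is at most
that of $L$, so it belongs to $M$.]

\begin{enumerate}
\item[$(*)_2$] If $L$ coheres with $M$, then it coheres with $M\cap V_\beta$.
The converse holds when $L\cap M\subseteq V_\beta$.
\end{enumerate}
[Put $M'=M\cap V_\beta$ and $I=L\cap M$, so that $L\cap M'=I\cap V_\beta$.
Assume that $L$ and $M$ cohere; then $I$ is a trace. If $I=L\cap V_\gamma$,
then $I\cap V_\beta=L\cap V_{\min(\beta,\gamma)}$. If $I=M\cap V_\gamma$, then
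$I\cap V_\beta=M'\cap V_\gamma$. If $I\in L$, then $I\cap V_\beta\in L$ by
$(*)_1$. If $I\in M$, then $I\cap V_\beta\in M\cap V_\beta$ by $(*)_1$ and
countability. So $L$ and $M'$ cohere. For the converse, we now have
$L\cap M'=I$. It suffices to note that $M'\subseteq M$ and
$M'\cap V_\gamma=M\cap V_{\min(\beta,\gamma)}$.]

\begin{enumerate}
\item[$(*)_3$] If $L\in N$, $N$ coheres with $M$, and $\delta_N\le\delta_M$,
then $L$ coheres with $M$.
\end{enumerate}
[Take $\beta\in T$ with $N\cap M=N\cap V_\beta$. By $(*)_1$ we have
$\delta_L<\delta_M$ and $L\cap M=L\cap V_\beta\in N$. This set is also an
element of $V_\beta$, so it belongs to $M$.]

\smallskip
Fix $\alpha\in T\cap\kappa$. A node $\nu=(M,a)$ has at most two \emph{parts}.
Its lower part is $(M\cap V_\alpha,a)$, present if $a<\alpha$. Its upper part
is $(M,\min(\dom(\nu)\setminus\alpha))$, present if
$\dom(\nu)\not\subseteq\alpha$. Their domains are $\dom(\nu)\cap\alpha$ and
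$\dom(\nu)\setminus\alpha$.

\begin{enumerate}
\item[$(*)_4$] A node $(L,b)$ agrees with $\nu$ if and only if it agrees with
each part of $\nu$.
\end{enumerate}
[The forward direction follows from $(*)_2$. Conversely, suppose that
$\dom(L,b)$ meets $\dom(\nu)$. If they share an ordinal $\ge\alpha$, the upper
part shows that $L$ and $M$ cohere. Otherwise they share an ordinal $<\alpha$,
so $L$ coheres with $M\cap V_\alpha$ and $a,b<\alpha$. Any ordinal $\ge\alpha$
in $L\cap M$ would then lie in both domains, so there is none. Thus
$L\cap M\subseteq V_\alpha$ by closure under rank, and $(*)_2$ applies.]

\smallskip
Split each condition of $\PP$ pointwise: replace each node by its parts, and
cut the second coordinate at $\alpha$. Lower and upper nodes always agree,
since their domains are disjoint. So $(*)_4$ shows that splitting is an
order-preserving map of $\PP$ onto $\PP_{<\alpha}\times\PP_{\ge\alpha}$, and
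that two conditions are compatible if and only if their images are. It sends
$p\in\PP_{<\alpha}$ to $(p,1)$. Since $\PP_{<\alpha}\subseteq V_\alpha$, this
proves (1).

\begin{enumerate}
\item[$(*)_5$] $\PP$ has the $\kappa$-chain condition.
\end{enumerate}
[Let conditions $p_\alpha$ be given for $\alpha\in T\cap\kappa$. The lower half
of $p_\alpha$, split at $\alpha$, belongs to $V_\alpha$. By Fodor's lemma and
inaccessibility it has a constant value $r$ on a stationary set. Choose
$\alpha<\alpha'$ in this set with $p_\alpha\in V_{\alpha'}$. The condition
$p_\alpha$ is compatible with its own lower half $r$. When split at $\alpha'$,
our two conditions become $(p_\alpha,1)$ and a pair with first entry $r$. So
they are compatible.]

\smallskip
By $(*)_5$, a nice name for a subset of $\omega_1$ involves fewer than $\kappa$
conditions, and these all lie in one $\PP_{<\alpha}$. This proves (3). It also
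shows that $2^{\aleph_1^V}\le\kappa$ in $V[G]$, and $\kappa$ remains regular
by $(*)_5$.

Now put $\PP_0=C(2^\omega,\QQ_0)$, so that
$\PP\cong\PP_0\times C(2^\omega,\Fn(\kappa,\omega))$.

\begin{enumerate}
\item[$(*)_6$] $\PP_0$ is proper.
\end{enumerate}
[Let $\theta$ be large and regular, let $N^*\prec H(\theta)$ be countable with
$\kappa,\PP_0\in N^*$, and let $p\in\PP_0\cap N^*$. Then $N=N^*\cap V_\kappa$
is a trace. By $(*)_1$, setting $p^*(t)=p(t)\cup\{(N,0)\}$ defines a condition
$p^*\le p$. We show that $p^*$ is $N^*$-generic. Let $q\le p^*$, and put
\[\bar q(t)=\{(M\cap N,a):(M,a)\in q(t),\ \delta_M<\delta_N,\
\dom(M,a)\cap N\ne\emptyset\}.\]
Each $M$ used here coheres with $N$, so $M\cap N\in N$ and
$M\cap N=M\cap V_\beta$ for some $\beta\in T$. Also $a<\beta$, because
$\dom(M,a)$ meets $N$. So $\bar q(t)$ is a set of nodes lying in $N$, and they
agree pairwise by $(*)_2$. The map $\bar q$ is locally constant, and every
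clopen subset of $2^\omega$ is in $N^*$. Hence $\bar q\in\PP_0\cap N^*$.

Given a dense set $D\in N^*$, choose $r\in D\cap N^*$ below $\bar q$. We check
that $r$ is compatible with $q$. Let $(L,b)\in r(t)$ and $(M,a)\in q(t)$ have a
common ordinal $\xi$ in their domains. As $L\in N$, we have $\xi\in N$, so $M$
and $N$ cohere. If $\delta_N\le\delta_M$, then $L$ and $M$ cohere by $(*)_3$.
Otherwise $(M\cap N,a)\in r(t)$, and $\xi$ is in its domain. So $L$ coheres
with $M\cap N=M\cap V_\beta$. Since $L\cap M\subseteq M\cap N\subseteq V_\beta$,
it coheres with $M$ by $(*)_2$.]

\begin{enumerate}
\item[$(*)_7$] $\PP_0$ forces $|\alpha|\le\aleph_1$ for every $\alpha<\kappa$.
\end{enumerate}
[Fix $t\in2^\omega$. Consider the nodes $(M,a)$ that have $\alpha$ in their
domain and belong to $p(t)$ for some $p$ in the generic filter. The sets
$M\cap\alpha$ cover $\alpha$: as in $(*)_6$, we can add to any condition a node
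$(N,0)$ such that $N$ contains $\alpha$ and any given $\xi<\alpha$. Any two of
these traces $M,M'$ cohere. If $\delta_M=\delta_{M'}$, then
$M\cap M'=M\cap V_\beta=M'\cap V_{\beta'}$ with $\beta,\beta'>\alpha$, so
$M\cap\alpha=M'\cap\alpha$. Thus $\alpha$ is a union of at most $\aleph_1$
countable sets.]

\smallskip
Finally, in $C(2^\omega,\Fn(\kappa,\omega))$ the maps whose values all have the
same domain are dense. They correspond to the finite partial functions from
$\kappa$ to the countably infinite set of locally constant maps
$2^\omega\to\omega$, so they form a copy of $\Fn(\kappa,\omega)$. Hence $V[G]$
arises from a $\PP_0$-extension, in which $\omega_1$ is preserved and
$\kappa=\aleph_2$, by adding $\kappa$ Cohen reals. This preserves cardinals and
gives ${\mathfrak d}\ge\kappa$. So (2) holds.
\end{proof}

\begin{proposition}
\label{seq}
In $V[G]$, if $|\A|=\aleph_1<|\Aut(\A)|$, then some sequence in
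$\Aut(\A)\setminus\{e\}$ converges to $e$.
\end{proposition}

\begin{proof}
We may assume that the universe of $\A$ is $\omega_1$. We may also assume that
its relations are the orbits of $\Aut(\A)$ on finite tuples, since this does
not change the group. Then $\A$ is coded by a subset of $\omega_1$, so it
belongs to $W=V[G_{<\alpha}]$ for some $\alpha\in T\cap\kappa$. As $\kappa$ is
inaccessible in $W$, the set $\Aut(\A)\cap W$ has size at most $\aleph_1$ in
$V[G]$. Hence there are $s\in G_{\ge\alpha}$ and a $\PP_{\ge\alpha}$-name
$\dot f\in W$ such that, over $W$,
\[s\Vdash\mbox{``$\dot f$ is an automorphism of $\A$ and $\dot f\notin W$''}.\]
Let $\RR=\{p\in\PP_{\ge\alpha}:p\le s\}$. Give $\omega+1$ the order topology.
Then $C(\omega+1,\RR)$ consists of the sequences
$\langle p(n):n\le\omega\rangle$ in $\RR$ with $p(n)=p(\omega)$ for all large
$n$.

\begin{enumerate}
\item[$(*)_1$] In $V$, the posets $\RR$ and $C(\omega+1,\RR)$ are isomorphic.
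\end{enumerate}
[Partition $2^\omega$ into finitely many non-empty clopen sets $U_i$ on which
$s$ is constant. Then $\RR\cong\prod_iC(U_i,{\mathbb S}_i)$, where
${\mathbb S}_i$ is the part of $\QQ_{\ge\alpha}$ below the value of $s$ on
$U_i$. Both $U_i$ and $U_i\times(\omega+1)$ are non-empty, compact, metrizable,
zero-dimensional and without isolated points. By Brouwer's theorem
\cite[7.4]{Ke95} they are homeomorphic. Therefore
\[C(U_i,{\mathbb S}_i)\cong C(U_i\times(\omega+1),{\mathbb S}_i)\cong
C(\omega+1,C(U_i,{\mathbb S}_i)),\]
where the second isomorphism uses the compactness of $U_i$. The operation
$C(\omega+1,\cdot)$ commutes with finite products.]

\smallskip
By $(*)_1$, the filter $G_{\ge\alpha}\cap\RR$ yields a filter
$H\subseteq C(\omega+1,\RR)$ in $V[G]$ that is generic over $W$. For each
$n\le\omega$, the set $\{p(n):p\in H\}$ generates a filter $H_n\subseteq\RR$
that is generic over $W$. Indeed, for $n<\omega$ we can strengthen $p(n)$
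alone, and we can strengthen $p(\omega)$ together with all sufficiently late
coordinates. So $f_n=\dot f[H_n]$ is an automorphism of $\A$ belonging to
$V[G]$.

\begin{enumerate}
\item[$(*)_2$] $f_n\to f_\omega$.
\end{enumerate}
[Given $a\in\A$, take $p\in H$ such that $p(\omega)$ decides $\dot f(a)$. Then
$f_n(a)=f_\omega(a)$ whenever $p(n)=p(\omega)$.]

\begin{enumerate}
\item[$(*)_3$] $f_n\ne f_\omega$ for every $n<\omega$.
\end{enumerate}
[Work in $W$ and let $p\in C(\omega+1,\RR)$. Since $p(\omega)$ forces
$\dot f\notin W$, there is $a\in\A$ such that two extensions of $p(\omega)$
give $\dot f(a)$ different values. Strengthen $p(n)$ to decide $\dot f(a)$. One
of the two extensions gives another value; put it at $\omega$ and at all
sufficiently late coordinates. The resulting condition forces
$f_n(a)\ne f_\omega(a)$, so the claim follows by density.]

\smallskip
The sequence $\langle f_\omega^{-1}f_n:n<\omega\rangle$ is as required.
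\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
The last assertion is Proposition \ref{image}. The automorphism group of a
countable structure is a closed subgroup of a countable set's symmetric group,
so (a) implies (b). Uncountable Polish spaces have size $2^{\aleph_0}$, so (b)
implies (c) by Propositions \ref{image} and \ref{nilp}.

Assume (c), and let $r$ be the exponent of $\VV$. Then $F$ is a direct sum of
$2^{\aleph_0}$ copies of $\ZZ/r\ZZ$. So is $(\ZZ/r\ZZ)^\omega$. Indeed, for
$r=p^k$ it is a direct sum of cyclic groups by Pr\"ufer's theorem, and all the
summands have order $p^k$ because every element of order $p$ is divisible by
$p^{k-1}$. The general case follows by primary decomposition. Finally,
$(\ZZ/r\ZZ)^\omega$ is the automorphism group of $\omega\times\ZZ/r\ZZ$
equipped with the function $(n,i)\mapsto(n,i+1)$ and a predicate for each set
$\{n\}\times\ZZ/r\ZZ$.
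\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Work in $V[G]$, whose cardinal arithmetic is given by Proposition \ref{basic}.
Countable structures are covered by Theorem \ref{Thm1}. If
$|\A|=\aleph_1<|\Aut(\A)|$, then Proposition \ref{seq} gives a sequence in
$\Aut(\A)\setminus\{e\}$ converging to $e$. Since $\aleph_1<{\mathfrak d}$,
Proposition \ref{noseq} shows that $\Aut(\A)$ is neither free nor free abelian.
\end{proof}

\begin{conrem}
\begin{enumerate}
\item[(A)] The question of \cite{JST99} can be answered without an
inaccessible. Force with $\Fn(\omega_3,\omega)$ over a model of GCH, so that
${\mathfrak d}=2^{\aleph_1}=\aleph_3$. A structure $\A$ of size $\aleph_1$ is
coded in a submodel $W$ generated by $\aleph_1$ coordinates, and
$2^{\aleph_1}=\aleph_2$ in $W$. Below any condition, the remaining forcing is a
copy of $\Fn(\omega_3,\omega)$, which embeds densely in
$C(\omega+1,\Fn(\omega_3,\omega))$. So, by the proof of Proposition \ref{seq},
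any automorphism outside $W$ produces a non-trivial convergent sequence. Hence,
if $\Aut(\A)$ is free or free abelian, its size is at most
$\aleph_2<2^{\aleph_1}$.

\item[(B)] The last assertion of Theorem \ref{Thm1} does not extend to all
non-abelian varieties. Let $\VV$ be the variety of groups of class at most $2$
and exponent $p$, for an odd prime $p$. Let $F_n$ be its free group of rank
$n$, and consider the compact metrizable group $\Gamma=\varprojlim F_n$, where
the bonding maps kill the last generator. The subgroup
$Z=\varprojlim\gamma_2(F_n)$ is central, and
$E=\Gamma/Z\cong{\mathbb F}_p^\omega$. The commutator map $\bigwedge^2E\to Z$
is injective, because finitely many coordinates separate the points of any
finite-dimensional subspace of $E$. So lifts of a basis of $E$ generate a
$\VV$-free group $F$ of rank $2^{\aleph_0}$, and $\Gamma=F\times Z_0$ for any
complement $Z_0$ of $\gamma_2(F)$ in $Z$. Thus $F$ is a direct factor of a
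Polish group, although it carries no Polish group topology.

\item[(C)] Proposition \ref{noseq} uses only the stated properties of $\ell$.
So Theorem \ref{Thm2} applies to every group with a symmetric subadditive
function $\ell$ into $\omega$ such that $\ell(g^k)\ge\max\{k,\ell(g)\}$ for
$g\ne e$ and $k\ge1$. We do not know whether the conclusion of Theorem
\ref{Thm2} follows from the Proper Forcing Axiom, or whether it is consistent
with $2^{\aleph_0}>\aleph_2$.
\end{enumerate}
\end{conrem}

\end{document}
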